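\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}

\title{An Upper Bound Theorem for polyhedra whose bounded faces have dimension at most $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein and L\"offler showed that a polyhedron with $n$ facets whose bounded faces have dimension at most $d$ has $O(n^{d^2})$ bounded faces, whatever its dimension $D$. They obtained the better bound $O(n^d)$ only in general position. In this paper it is proved that $O(n^d)$ holds for all polyhedra, and the exact maximum number of bounded $k$-faces is determined for all $n$, $D$, $d$ and $k$. When $d\le D/2$, the maximum is
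\[
\binom{n-D+k-1}{k}\binom{n-D+d}{d-k}.
\]
This bound is also extended to strongly regular CW spheres. All the maxima are attained by cutting a dual cyclic polytope with a hyperplane.
\end{abstract}

\section{Introduction}

This paper concerns the largest possible number of bounded faces of a convex polyhedron. For polytopes the answer is McMullen's Upper Bound Theorem \cite{McM} of 1970: among $D$-polytopes with $n$ facets, the dual of the cyclic polytope has the most faces of each dimension. Versions for unbounded polyhedra, in which the number of unbounded facets is prescribed, were obtained by Klee \cite{Klee}, by Billera and Lee \cite{BL2}, and by Barnette, Kleinschmidt and Lee \cite{BKL}. All of these bounds have order $n^{\lfloor D/2\rfloor}$ for fixed $D$, so they say little when $D$ is large. In many applications, however, $D$ is large while the bounded faces have small dimension. Tropical polytopes \cite{DS} are one source of examples, and others are described in \cite{EL,HJP}.

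Eppstein and L\"offler \cite{EL} therefore took the largest dimension $d$ of a bounded face as the parameter. They proved that there are at most $\binom nd-\binom Dd+1$ vertices and $O(n^{d^2})$ bounded faces. For halfspaces in general position they improved the second bound to $O(n^d)$, and they gave examples of this order. For arbitrary polyhedra this left the exponent somewhere between $d$ and $d^2$. As far as we know, the gap has not been narrowed since. The usual reduction to general position does not apply here: as shown in \cite[Section 4]{EL}, a perturbation may be forced to create bounded faces of dimension greater than $d$.

We close this gap, and in fact find the exact maximum. For $n>D$ and $0\le k\le d\le D$, put
\[
\psi_k(n,D,d)=\sum_{i=k}^{d}\binom ik\,\eta_i(n,D),\qquad\text{where }\ \eta_i(n,D)=\binom{n-D+j-1}{j},\quad j=\min\{i,D-i\}.
\]
Our results are as follows; the terminology is reviewed in Section \ref{sec:basics}.
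\begin{itemize}
\item A pointed $D$-dimensional polyhedron with at most $n$ facets, all of whose bounded faces have dimension at most $d$, has at most $\psi_k(n,D,d)$ bounded $k$-faces; see Theorem \ref{thm:main}. In particular, the total number of its bounded faces is at most $2^d\binom{n-D+d}{d}=O(n^d)$. Equality for one value of $k$ forces equality for all larger values; see Corollary \ref{cor:equality}.

\item For every $n$, $D$ and $d$, one simple polyhedron attains these bounds for all $k$ at once; see Theorem \ref{thm:sharp}. Already for $k=0$ and $d\le D/2$, the resulting value $\binom{n-D+d}{d}$ sharpens the vertex bound of \cite{EL}.

\item Convexity is not needed when $d\le D/2$. In this range the same bounds hold for the faces that avoid a given facet of a strongly regular CW $(D-1)$-sphere with at most $n+1$ facets; see Theorem \ref{thm:sphere}.
\end{itemize}

The count in our main proof resembles the one in Xue's proof of Gr\"unbaum's lower bound conjecture \cite{Xue1} and its extension to diamond lattices \cite[Proposition 3.5]{Xue2}. Xue lists some vertices $v_1,\dots,v_m$ and uses a separation property of faces to find a face $F_i$ that contains $v_i$ but no earlier vertex. The intervals $[v_i,F_i]$ are then disjoint, and each is at least as large as a Boolean lattice. We use a similar system of intervals to obtain an upper bound instead. After a perturbation the intervals are exactly Boolean; they are the ones that appear in McMullen's proof. A new separation property, Proposition \ref{prop:separation}, shows that every bounded face of the original polyhedron has a representative in an interval of rank at most $d$. The large faces created by the perturbation thus never need to be counted. For spheres, Xue's lattice lemmas are used directly, together with standard results on monomial ideals.

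\section{Basics on polyhedra and strongly regular CW spheres}\label{sec:basics}

We follow \cite{Zie} for polytopes and \cite{Bjo} for posets and CW complexes. Faces are nonempty unless stated otherwise, and $f_k$ counts the faces of dimension $k$.

A polyhedron is {\bf pointed} if it has a vertex. The bounded faces of a pointed polyhedron $P$ form its {\bf bounded complex} $\B(P)$. If $Q$ is a polytope and $\ell$ is an affine function, the {\bf threshold complex} $Q^{\ell<0}$ consists of the faces of $Q$ on which $\ell$ is everywhere negative. The two notions are projectively equivalent, as observed in \cite{EL}. We need a version of this fact that does not add a facet.

\begin{lemma}\label{lem:projective}
\begin{itemize}
\item[(i)] Let $P$ be a pointed $D$-dimensional polyhedron with at most $n$ facets and more than one vertex. Then $\B(P)$ is isomorphic to a threshold complex of a $D$-polytope with at most $n$ facets.
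\item[(ii)] Every nonempty threshold complex of a $D$-polytope with at most $n$ facets is isomorphic to the bounded complex of a pointed $D$-dimensional polyhedron with at most $n$ facets.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C\subset\R^{D+1}$ be a pointed full-dimensional polyhedral cone, and let $t$ be a linear function that is positive somewhere on $C$. The faces of $C\cap\{t=1\}$ are the sections of those faces $F$ of $C$ on which $t$ takes a positive value. Such a section is unbounded if and only if $F$ contains a nonzero point with $t=0$. Hence it is bounded if and only if $t>0$ on $F\setminus\{0\}$. So if $C$ is the cone over a $D$-polytope $Q$, then $\B(C\cap\{t=1\})\cong Q^{-t<0}$. This proves (ii).

For (i), write $P=\{x: Ax\le b\}$ with one row for each facet, and let $C=\{(x,t):Ax\le tb\}$. Suppose that $Ax=tb$. If $t\neq0$, then all facets of $P$ pass through $x/t$, and $P$ has only one vertex. Thus $t=0$, and then $x=0$ because $P$ is pointed. Therefore $C$ is pointed. It has at most $n$ facets, and $P=C\cap\{t=1\}$.
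\end{proof}

Let $Q\subset\R^D$ be a polytope, not necessarily full-dimensional. For $y\in\R^D$, let $Q^y$ be the face of $Q$ on which $\langle y,\cdot\rangle$ is maximal. The {\bf normal cone} of a face $G$ is
\[
N_Q(G)=\{y\in\R^D: G\subseteq Q^y\}.
\]
It is a polyhedral cone of dimension $D-\dim G$ with relative interior $\{y:Q^y=G\}$, and its faces are again normal cones of $Q$. The largest linear subspace it contains has dimension $D-\dim Q$. For all $y$ and $z$, we have $(Q^y)^z=Q^{y+sz}$ whenever $s>0$ is small enough.

Now let $R$ be a simple $D$-polytope, and let $\lambda$ be an affine function with distinct values on its vertices. The {\bf top} of a face is its vertex with the largest value of $\lambda$. The {\bf index} $\ind(v)$ of a vertex $v$ is the number of edges along which $\lambda$ decreases from $v$. These edges span a face $H_v$ of dimension $\ind(v)$. The faces with top $v$ are exactly the elements of the Boolean interval $[v,H_v]$. So these intervals partition the faces of $R$, and $[v,H_v]$ contains $\binom{\ind(v)}{k}$ faces of dimension $k$. The number $h_i(R)$ of vertices of index $i$ does not depend on $\lambda$.

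\begin{theorem}[McMullen \cite{McM}; see also {\cite[Chapter 8]{Zie}}]\label{thm:mcmullen}
If $R$ is a simple $D$-polytope with at most $n$ facets, then $h_i(R)\le\eta_i(n,D)$ for $0\le i\le D$. Equality holds for all $i$ if $R$ is dual to a cyclic $D$-polytope with $n$ vertices.
\end{theorem}

Write $c=n-D$. The identity $\binom ik\binom{c+i-1}{i}=\binom{c+k-1}{k}\binom{c+i-1}{i-k}$ gives
\begin{equation}\label{eq:closed}
\sum_{i=k}^d\binom ik\binom{c+i-1}{i}=\binom{c+k-1}{k}\binom{c+d}{d-k}.
\end{equation}
This number equals $\psi_k(n,D,d)$ if $d\le D/2$, and it is an upper bound on $\psi_k(n,D,d)$ for every $d$.

A regular CW complex is {\bf strongly regular} if any two closed cells meet in a closed cell or not at all. We call the closed cells faces. Let $X$ be a strongly regular CW $(D-1)$-sphere. After a bottom element $\hat0$ and a top element $\hat1$ are added, its faces form a graded lattice $L(X)$ of rank $D+1$. For every $H>\hat0$, the order complex of the open interval $(\hat0,H)$ is a sphere. Moreover, $L(X)$ is a {\bf diamond lattice}: every interval of rank two has four elements. We will use two facts about such lattices.

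\begin{proposition}[Xue {\cite[Propositions 3.1 and 3.2]{Xue2}}]\label{prop:xue}
Let $L$ be a diamond lattice.
\begin{itemize}
\item[(i)] If $G$ and $E$ are distinct elements of the same rank, then some coatom lies above $G$ but not above $E$.
\item[(ii)] Each interval $[G,\hat1]$ has, rank by rank, at least as many elements as the Boolean lattice of the same rank.
\end{itemize}
\end{proposition}

\section{From degenerate polytopes to simple ones}\label{sec:main}

The main theorem of this section is the following.

\begin{theorem}\label{thm:main}
Let $n>D$ and $0\le k\le d\le D$. Let $\mathcal K$ be either a threshold complex of a $D$-polytope with at most $n$ facets, or the bounded complex of a pointed $D$-dimensional polyhedron with at most $n$ facets. If $\dim\mathcal K\le d$, then $f_k(\mathcal K)\le\psi_k(n,D,d)$.
\end{theorem}

The bound is clear if $\mathcal K$ is a single vertex. By Lemma \ref{lem:projective}, we may therefore assume that $\mathcal K=Q^{\ell<0}$ for a $D$-polytope $Q\subset\R^D$ with at most $n$ facets. Adding a small positive constant to $\ell$ does not change $\mathcal K$, so we may also assume that $\ell$ vanishes at no vertex of $Q$. We keep this notation for the rest of the section. The first step is a standard perturbation.

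\begin{lemma}\label{lem:perturb}
There exist a simple $D$-polytope $R$ with at most $n$ facets and a map $\pi$ from the faces of $R$ to the faces of $Q$ such that
\begin{itemize}
\item[(i)] $\pi(R^y)=Q^y$ for every $y\in\R^D$;
\item[(ii)] for every vertex $v$ of $R$, $\pi(v)$ is a vertex of $Q$, and $\ell(v)$ has the same sign as $\ell(\pi(v))$.
\end{itemize}
\end{lemma}

\begin{proof}
Describe $Q$ by inequalities $\langle a_j,x\rangle\le b_j$, one for each facet. Choose generic positive numbers $\delta_j$, and let $Q_\varepsilon$ be defined by $\langle a_j,x\rangle\le b_j+\varepsilon\delta_j$. Suppose that $\{a_j:j\in J\}$ is a basis of $\R^D$. The hyperplanes of $Q_\varepsilon$ indexed by $J$ meet in a point of the form $x_J+\varepsilon w_J$. At this point, the slack of any other inequality is an affine function of $\varepsilon$, and its slope is nonzero because the $\delta_j$ are generic. So each of these finitely many slacks has a constant nonzero sign for small $\varepsilon>0$. Fix such an $\varepsilon$ and put $R=Q_\varepsilon$. Then $R$ is simple.

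If $v=x_J+\varepsilon w_J$ is a vertex of $R$, then letting $\varepsilon$ tend to $0$ shows that $x_J$ is a vertex of $Q$. Furthermore,
\[
N_R(v)=\cone\{a_j:j\in J\}\subseteq N_Q(x_J).
\]
Hence every normal cone of $R$ is contained in a normal cone of $Q$, and its relative interior lies in the relative interior of a single face of that cone. In other words, $Q^y$ depends only on $R^y$, so (i) defines $\pi$. We have $\pi(v)=x_J$, and (ii) holds once $\varepsilon$ is small enough.
\end{proof}

Let $H=R^y$ be a face of $R$. Applying (i) to $y+sz$ for small $s>0$ yields
\begin{equation}\label{eq:commute}
\pi(H^z)=(\pi H)^z\qquad\text{for all }z\in\R^D.
\end{equation}
It follows that $\pi$ preserves inclusions. Taking $z$ generic shows that every vertex of $\pi H$ is the image of a vertex of $H$. Finally, $N_R(H)\subseteq N_Q(\pi H)$, and so $\dim\pi H\le\dim H$.

We say that $H$ {\bf collapses} if $\dim\pi H<\dim H$. Otherwise we call $H$ a {\bf lift} of $\pi H$. In the second case the two normal cones have the same linear span, so a lift of a face is parallel to that face. The key ingredient of the proof is that, inside a collapsing face, lifts can be separated from any given vertex.

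\begin{proposition}\label{prop:separation}
Let $H$ be a face of $R$, and let $G$ be a face of $\pi H$.
\begin{itemize}
\item[(i)] $H$ contains a lift of $G$.
\item[(ii)] If $H$ collapses and $v$ is a vertex of $H$, then $H$ contains a lift of $G$ that misses $v$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N=N_{\pi H}(G)$; this cone has dimension $D-\dim G$. If $z$ is in the relative interior of $N$, then $\pi(H^z)=G$ by \eqref{eq:commute}. So either $H^z$ is a lift of $G$, or $\dim H^z>\dim G$. In the second case $z$ lies in the cone $N_H(H^z)$, whose dimension is smaller than that of $N$. There are only finitely many such cones, and hence the first case occurs for a dense set of points of $N$. Since normal cones are closed,
\begin{equation}\label{eq:cover}
N\subseteq\bigcup_E N_H(E),
\end{equation}
where $E$ runs over the lifts of $G$ contained in $H$. In particular such lifts exist, which proves (i).

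Suppose that all of these lifts contain $v$. Then \eqref{eq:cover} gives $N\subseteq N_H(v)$. The cone $N$ contains a linear subspace of dimension $D-\dim\pi H$, whereas every linear subspace of $N_H(v)$ has dimension at most $D-\dim H$. Therefore $\dim\pi H\ge\dim H$, that is, $H$ does not collapse. This proves (ii).
\end{proof}

Choose an affine function $\lambda$ that takes distinct values on the vertices of $R$ and has the same sign as $\ell$ at each of them. Tops, indices and the faces $H_v$ are taken with respect to $\lambda$. If $\lambda(v)<0$, then $\lambda$ is negative at all vertices of $H_v$. By Lemma \ref{lem:perturb}(ii), $\ell$ is then negative at all vertices of $\pi H_v$. Thus
\begin{equation}\label{eq:inK}
\lambda(v)<0\quad\Longrightarrow\quad \pi H_v\in\mathcal K.
\end{equation}
We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a $k$-face of $\mathcal K$. It has a lift, by Proposition \ref{prop:separation}(i) applied to $H=R$. Among all lifts of $G$, let $G^*$ be one whose top $v$ has the smallest value of $\lambda$. We claim that $\ind(v)\le d$.

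Since $\pi(v)$ is a vertex of $G$, we have $\lambda(v)<0$. By \eqref{eq:inK}, $\dim\pi H_v\le d$. Also $G^*\subseteq H_v$, so $G$ is a face of $\pi H_v$. If $H_v$ collapsed, Proposition \ref{prop:separation}(ii) would give a lift of $G$ that lies in $H_v$ and misses $v$. Its top would be lower than $v$, contrary to the choice of $G^*$. Hence $\ind(v)=\dim H_v=\dim\pi H_v\le d$, as claimed.

The map $G\mapsto G^*$ is injective because $\pi G^*=G$. By the claim, its image lies in the union of the Boolean intervals $[v,H_v]$ with $\ind(v)\le d$. Together with Theorem \ref{thm:mcmullen}, this gives
\begin{equation}\label{eq:count}
f_k(\mathcal K)\ \le\ \sum_{i=k}^d\binom ik h_i(R)\ \le\ \sum_{i=k}^d\binom ik\eta_i(n,D)\ =\ \psi_k(n,D,d).\qedhere
\end{equation}
\end{proof}

Summing over $k$ gives the estimate announced in the introduction.

\begin{corollary}\label{cor:total}
Under the assumptions of Theorem \ref{thm:main}, the number of faces of $\mathcal K$ is at most
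\[
\sum_{i=0}^d2^i\,\eta_i(n,D)\ \le\ 2^d\binom{n-D+d}{d}.
\]
For fixed $d$ this is $O(n^d)$, with a constant that does not depend on $D$.
\end{corollary}

The two inequalities in \eqref{eq:count} also give information about the cases of equality.

\begin{corollary}\label{cor:equality}
In Theorem \ref{thm:main}, if $f_k(\mathcal K)=\psi_k(n,D,d)$, then $f_m(\mathcal K)=\psi_m(n,D,d)$ for all $k\le m\le d$.
\end{corollary}

\begin{proof}
If $\mathcal K$ is a single vertex, equality forces $k=d=0$, and there is nothing to prove. Otherwise, equality in \eqref{eq:count} has two consequences. First, $h_i(R)=\eta_i(n,D)$ for $k\le i\le d$. Second, every $k$-face of $R$ whose top has index at most $d$ is of the form $G^*$ with $G\in\mathcal K$. Let $\mathcal E$ be the set of $m$-faces of $R$ whose top has index at most $d$, so that $|\mathcal E|=\psi_m(n,D,d)$. It is enough to show that $\pi$ maps $\mathcal E$ injectively to the $m$-faces of $\mathcal K$.

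Let $E\in\mathcal E$ have top $v$. Choose a $k$-face of $E$ through $v$, and write it as $G^*$. Then $\lambda(v)<0$, so $\pi E\in\mathcal K$ by \eqref{eq:inK}. No lift of $G$ has its top below $v$. Hence $E$ does not collapse, by Proposition \ref{prop:separation}(ii), and $\pi E$ is an $m$-face.

Now suppose that $E'\in\mathcal E$ and $\pi E'=\pi E$. By Proposition \ref{prop:separation}(i), $E'$ contains a lift of $G$, so the top of $E'$ is not below $v$. By symmetry, $E$ and $E'$ have the same top. They are also parallel, being lifts of the same face. Thus $E=E'$.
\end{proof}

\section{Polytopes that attain the bound}\label{sec:sharp}

In this section we show that Theorem \ref{thm:main} cannot be improved for any choice of the parameters. For $d\le D/2$, the complexes below are dual to balls of the kind used by Billera and Lee \cite{BL1}.

\begin{theorem}\label{thm:sharp}
For all $n>D\ge 1$ and $0\le d\le D$, the dual of a cyclic $D$-polytope with $n$ vertices has a $d$-dimensional threshold complex $\mathcal K$ such that $f_k(\mathcal K)=\psi_k(n,D,d)$ for all $0\le k\le d$. This complex is also the bounded complex of a simple $D$-dimensional polyhedron with at most $n$ facets.
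\end{theorem}

Fix real numbers $t_1<\dots<t_n$. Let $Z$ be the set of real polynomials $q$ of degree at most $D$ such that $q(t_j)\ge0$ for all $j$ and $\sum_jq(t_j)=1$. This is a simple $D$-polytope, dual to the cyclic polytope. Its vertices are nonzero multiples of certain products $q_J=\prod_{j\in J}(t-t_j)$ with $|J|=D$.

\begin{lemma}\label{lem:cut}
For every $0\le d\le D$, there is an affine function $\lambda$ with distinct nonzero values on the vertices of $Z$ such that $\lambda(v)<0$ if and only if $\ind(v)\le d$.
\end{lemma}

\begin{proof}
First suppose that $2d\le D$, and put $r=D-2d$. For a large constant $K$, let
\[
\ell(q)=K\sum_{j=1}^{r}q(t_j)-(\text{the coefficient of }t^D\text{ in }q).
\]
If $J$ does not contain $\{1,\dots,r\}$, then $\ell$ is positive at the vertex given by $J$. If $J$ contains $\{1,\dots,r\}$, then the value of $\ell$ at this vertex is minus its leading coefficient. In particular, $\ell$ vanishes at no vertex.

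Let $J$ be the union of $\{1,\dots,r\}$ and $d$ disjoint pairs $\{j,j+1\}\subseteq\{r+1,\dots,n\}$. Then $q_J(t_i)\ge0$ for all $i$, so a positive multiple of $q_J$ is a vertex of $Z$, and $\ell$ is negative there. There are $\binom{n-D+d}{d}$ such sets $J$.

Next we check that $\dim Z^{\ell<0}\le d$. Every face $G$ of $Z^{\ell<0}$ is cut out by the equations $q(t_j)=0$ for $j\in\{1,\dots,r\}\cup T$, where $T\subseteq\{r+1,\dots,n\}$ and $|T|=2d-\dim G$. If $\dim G>d$, then the polynomial
\[
\prod_{j=1}^r(t-t_j)\prod_{j\in T}(t-t_j)^2
\]
has degree less than $D$, and a positive multiple of it lies in $G$. But $\ell$ vanishes at this point, a contradiction.

Let $\lambda$ be a small generic perturbation of $\ell$. If $\lambda(v)<0$, then $H_v\in Z^{\ell<0}$, and so $\ind(v)\le d$. We have found at least $\binom{n-D+d}{d}$ vertices with $\lambda(v)<0$. On the other hand, Theorem \ref{thm:mcmullen} and \eqref{eq:closed} show that exactly this many vertices have index at most $d$. So the two sets of vertices coincide.

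Now suppose that $D/2<d<D$. Take the function $\lambda$ constructed above for $D-1-d$. Replacing $\lambda$ by $-\lambda$ changes each index $i$ to $D-i$, and so $-\lambda$ has the required property for $d$. For $d=D$, take any generic function that is negative on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\lambda$ be as in Lemma \ref{lem:cut}, and let $\mathcal K=Z^{\lambda<0}$. A face belongs to $\mathcal K$ exactly when $\lambda$ is negative at its top. Hence $\mathcal K$ is the disjoint union of the intervals $[v,H_v]$ with $\ind(v)\le d$. It follows that $\dim\mathcal K=d$ and
\[
f_k(\mathcal K)=\sum_{i=k}^d\binom ik h_i(Z)=\psi_k(n,D,d).
\]
The last assertion follows from Lemma \ref{lem:projective}(ii). The polyhedron constructed there is simple because $Z$ is.
\end{proof}

\section{From polytopes to spheres}\label{sec:sphere}

Suppose that $\ell$ takes both signs on the polytope $Q$ and vanishes at none of its vertices. Then $Q^{\ell<0}$ consists of those faces of $Q\cap\{\ell\le0\}$ that are disjoint from the new facet. This description makes sense for spheres, where there are no normal cones to work with. We prove the following.

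\begin{theorem}\label{thm:sphere}
Let $n>D$, and let $X$ be a strongly regular CW $(D-1)$-sphere with at most $n+1$ facets. Let $F_0$ be a facet of $X$, and let $\mathcal K$ be the complex of faces disjoint from $F_0$. If $\dim\mathcal K\le d$, then for $0\le k\le d$,
\[
f_k(\mathcal K)\le\binom{n-D+k-1}{k}\binom{n-D+d}{d-k}.
\]
\end{theorem}

By Theorem \ref{thm:sharp}, this is sharp whenever $d\le D/2$. The proof begins with a topological observation.

\begin{lemma}\label{lem:acyclic}
For every $H\in L(X)$, the complex $\mathcal K_H=\{G\in\mathcal K:G\le H\}$ is empty or acyclic.
\end{lemma}

\begin{proof}
Put $E=H\wedge F_0$. If $E=H$, then $\mathcal K_H$ is empty. If $E=\hat0<H$, then $\mathcal K_H$ is the closed cell $H$. Otherwise $\hat0<E<H$, and the open interval $(\hat0,H)$ is the disjoint union of $\mathcal K_H$ and
\[
\mathcal N=\{G\in(\hat0,H): G\wedge E>\hat0\}.
\]
The map $G\mapsto G\wedge E$ preserves order and satisfies $G\wedge E\le G$. It therefore retracts $\mathcal N$ by deformation onto $(\hat0,E]$, which is contractible. The order complexes of $\mathcal K_H$ and $\mathcal N$ are induced subcomplexes of a triangulated sphere on complementary sets of vertices. By Alexander duality, $\mathcal K_H$ is acyclic.
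\end{proof}

We will also need three standard results on a monomial ideal $I$ in a polynomial ring $\mathbb{Q}[x_1,\dots,x_m]$. We write $\beta_k(I)$ for its $k$-th total Betti number.
\begin{itemize}
\item[(A)] (Bayer and Sturmfels \cite{BS}.) Label the vertices of a regular CW complex by monomials that generate $I$, and label each face by the least common multiple of the labels of its vertices. Suppose that, for every monomial $u$, the faces whose labels divide $u$ form an empty or acyclic complex. Then the labeled complex supports a free resolution of $I$. The resolution is minimal if no face has the same label as one of its proper faces.
\item[(B)] (Bayer and Stillman \cite{BSt}; see \cite[Chapters 3 and 4]{HH}.) The reverse lexicographic generic initial ideal $J$ of $I$ is strongly stable. It has the same regularity and projective dimension as $I$, and $\beta_k(I)\le\beta_k(J)$ for all $k$.
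\item[(C)] (Eliahou and Kervaire \cite{EK}.) Let $J$ be a proper strongly stable ideal, and let $\max(u)$ be the largest index of a variable dividing $u$. Then $\beta_k(J)=\sum_u\binom{\max(u)-1}{k}$, where $u$ runs over the minimal monomial generators of $J$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $F_1,\dots,F_m$ be the facets other than $F_0$, so that $m\le n$, and put $c=n-D$. Label each $G\in\mathcal K$ by the monomial
\[
x_G=\prod_{j\,:\,G\not\le F_j}x_j\qquad(1\le j\le m).
\]
A face lies in $F_j$ exactly when all its vertices do. So $x_G$ is the least common multiple of the labels of the vertices of $G$. Let $I$ be the ideal generated by the vertex labels.

The faces whose labels divide a monomial $u$ form the complex $\mathcal K_H$, where $H$ is the meet of the facets $F_j$ with $x_j\nmid u$. (The empty meet is $\hat1$.) By Lemma \ref{lem:acyclic} and (A), $\mathcal K$ supports a free resolution of $I$.

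This resolution is minimal. Indeed, let $G'\in\mathcal K$ cover a face $G$. By the diamond property, $G'$ covers another face $E$. By Proposition \ref{prop:xue}(i), some facet contains $G$ but not $E$, and hence not $G'$. This facet is not $F_0$, and so $x_G\ne x_{G'}$. Consequently $\beta_k(I)=f_k(\mathcal K)$, and $I$ has projective dimension at most $d$. If $I$ is the unit ideal, then $\mathcal K$ is a single vertex and the bound holds. From now on we assume that $I$ is proper.

For a $k$-face $G\in\mathcal K$, the interval $[G,\hat1]$ has rank $D-k$. By Proposition \ref{prop:xue}(ii), $G$ lies in at least $D-k$ facets, and none of them is $F_0$. Hence
\[
\deg x_G\le m-(D-k)\le c+k,
\]
which means that $I$ has regularity at most $c$.

Let $J$ be as in (B). Its minimal generators have degree at most $c$. Since its projective dimension is at most $d$, (C) shows that they involve only $x_1,\dots,x_{d+1}$. Fix $0\le i\le d$. To each minimal generator $u$ with $\max(u)=i+1$, assign the monomial $u\,x_{i+1}^{\,c-\deg u}$. This assignment is injective, because of two generators with the same image one would divide the other. The images are monomials of degree $c$ in $x_1,\dots,x_{i+1}$ that are divisible by $x_{i+1}$, and there are $\binom{c+i-1}{i}$ such monomials. Therefore
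\[
f_k(\mathcal K)=\beta_k(I)\le\beta_k(J)\le\sum_{i=k}^d\binom ik\binom{c+i-1}{i},
\]
and \eqref{eq:closed} completes the proof.
\end{proof}

\section{Concluding remarks}

Unlike the lower bounds of \cite{Xue2}, Theorem \ref{thm:sphere} does not extend to all diamond lattices, or even to all strongly regular manifolds. Consider the map on the torus that consists of seven pairwise adjacent hexagons, so that $D=3$ and $n=6$. The faces disjoint from one hexagon form a graph, and hence $d=1$. This graph has $14-6=8$ vertices, while the bound for spheres is $4$.

Two questions remain. When $d>D/2$, the bound of Theorem \ref{thm:sphere} is weaker than $\psi_k(n,D,d)$, and we do not know whether the stronger bound holds for all strongly regular CW spheres. Second, our proofs count faces but not the incidences between them. It would be interesting to know whether the Hasse diagram of a $d$-dimensional bounded complex also has only $O(n^d)$ edges. Since each face has at most $n$ facets, Corollary \ref{cor:total} gives $O(n^{d+1})$.

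\begin{thebibliography}{99}

\bibitem{BKL} D.~Barnette, P.~Kleinschmidt and C.~W. Lee, An upper bound theorem for polytope pairs, \emph{Math. Oper. Res.} 11 (1986), 451--464.

\bibitem{BSt} D.~Bayer and M.~Stillman, A criterion for detecting $m$-regularity, \emph{Invent. Math.} 87 (1987), 1--11.

\bibitem{BS} D.~Bayer and B.~Sturmfels, Cellular resolutions of monomial modules, \emph{J. Reine Angew. Math.} 502 (1998), 123--140.

\bibitem{BL1} L.~J. Billera and C.~W. Lee, A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes, \emph{J. Combin. Theory Ser. A} 31 (1981), 237--255.

\bibitem{BL2} L.~J. Billera and C.~W. Lee, The numbers of faces of polytope pairs and unbounded polyhedra, \emph{European J. Combin.} 2 (1981), 307--322.

\bibitem{Bjo} A.~Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{DS} M.~Develin and B.~Sturmfels, Tropical convexity, \emph{Doc. Math.} 9 (2004), 1--27.

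\bibitem{EK} S.~Eliahou and M.~Kervaire, Minimal resolutions of some monomial ideals, \emph{J. Algebra} 129 (1990), 1--25.

\bibitem{EL} D.~Eppstein and M.~L\"offler, Bounds on the complexity of halfspace intersections when the bounded faces have small dimension, \emph{Discrete Comput. Geom.} 50 (2013), 1--21; arXiv:1103.2575.

\bibitem{HJP} S.~Herrmann, M.~Joswig and M.~E. Pfetsch, Computing the bounded subcomplex of an unbounded polyhedron, \emph{Comput. Geom.} 46 (2013), 541--551.

\bibitem{HH} J.~Herzog and T.~Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics 260, Springer, 2011.

\bibitem{Klee} V.~Klee, Polytope pairs and their relationship to linear programming, \emph{Acta Math.} 133 (1974), 1--25.

\bibitem{McM} P.~McMullen, The maximum numbers of faces of a convex polytope, \emph{Mathematika} 17 (1970), 179--184.

\bibitem{Xue1} L.~Xue, A proof of Gr\"unbaum's lower bound conjecture for general polytopes, \emph{Israel J. Math.} 245 (2021), 991--1000.

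\bibitem{Xue2} L.~Xue, A Lower Bound Theorem for strongly regular CW spheres with up to $2d+1$ vertices, arXiv preprint, July 2022.

\bibitem{Zie} G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
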